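\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Pm}{\mathsf{Pm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Fin}{\mathsf{Fin}}
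\newcommand{\obj}{\mathsf{obj}}
\newcommand{\pth}{\mathsf{hom}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\summ}{\mathsf{sum}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\pto}{\rightsquigarrow}

\title{A Short Proof that the Bicategory of Finitary Polynomials\\
  in Groupoids is Cartesian Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Finitary polynomials in groupoids form a cartesian closed bicategory, as
  Finster, Mimram, Lucas and Seiller showed in homotopy type theory. We give a
  shorter proof. Once a polynomial is presented as a family of families, the
  closure comes from one elementary lemma about families over a sum, applied
  once to the parameters and once to the operations. There is no currying map to
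  construct and invert, and no category of spans or comonad to introduce. The
  equivalence we obtain is composition with an evaluation polynomial, so that
  its naturality needs no separate verification. The comparison between finite
  types and their small presentation by a higher inductive type, which keeps the
  exponential small, is done by a single retraction.
\end{abstract}

\section{Introduction}
Polynomial functors are sums of products of variables, where sums and products
are indexed by sets or by more general types~\cite{gk}. Those with finite
products are Girard's normal functors~\cite{girard}, which model the
$\lambda$-calculus. In this model, currying forgets the symmetries of monomials,
and therefore does not respect 2-cells. Building on Kock's polynomials over
groupoids~\cite{kock}, Finster, Mimram, Lucas and Seiller~\cite{fmls} removed
this defect. Their main theorem states that finitary polynomials in groupoids,
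with equivalences as 2-cells, form a cartesian closed bicategory. The internal
hom from $J$ to $K$ is $\Exp\,J\times K$, where $\Exp\,J$ is a small groupoid of
finite families in~$J$.

We know of two proofs. The original one defines currying and uncurrying maps,
passing back and forth between finite types and a higher inductive type~$\B$,
and checks in Agda that both composites are identities. Naturality is a further
step, which is reported there as not fully formalized. The second proof, by
Harington and Mimram~\cite{hm}, goes through linear logic. It lifts a monad on
types to spans, dualizes it to a comonad, builds a Seely category, and
identifies its Kleisli category with polynomials. This gives more than the
closure, and belongs to a line of work which includes generalized
species~\cite{fghw}, homotopy spans~\cite{mellies,mov} and $\infty$-categorical
models~\cite{hm2}.

We show here that the closure needs much less. A power series in two groups of
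variables $x$ and $y$ is a power series in $y$ whose coefficients are power
series in~$x$. This is because a monomial splits into an $x$-part and a
$y$-part, and because the terms of a series can be sorted by their $y$-part. In
type theory, \emph{these two facts are instances of the same lemma}
(Lemma~\ref{lem:sum}): a family over a sum amounts to a family over each
summand. We compute the composite of a polynomial with evaluation, and recognize
in the result these two instances, one after the other. This replaces the two
round trips and the naturality check of the first proof, and all the linear
structure of the second. The only combinatorics left is that finite types are
closed under dependent sums, which is already needed to compose polynomials.

What we contribute is this argument, whose ingredients are known. The
exponential is that of~\cite{fmls}. Families of families are the interaction
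structures of Hancock and Hyvernat~\cite{hh}. Lemma~\ref{lem:sum} is a form of
extensivity~\cite{clw}, and its instance for monomials is the Seely equivalence
of~\cite{fghw,hm}. Evaluation is the usual application of a power
series~\cite{girard,fghw}. Our treatment of $\B$ keeps the decoding map
of~\cite{fmls,lf} and discards the rest of the encode-decode argument, by a
shortcut with retracts which is usually attributed to Escard\'o. No result
of~\cite{fmls} or~\cite{hm} is assumed. Our proofs have not been
machine-checked.

We prove the lemma on families in Section~\ref{sec:fam} and set up the cartesian
bicategory in Section~\ref{sec:bicat}. We then treat the type $\B$ in
Section~\ref{sec:B} and prove the closure in Section~\ref{sec:closed}. A reader
who takes the bicategory as given can skip Section~\ref{sec:laws}, where its
laws are checked.

\section{Families}
\label{sec:fam}
We work in homotopy type theory~\cite{hott}, with a univalent universe $\U$ of
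\emph{small} types inside a larger one. As in Agda, $\Pi$-types, $\Sigma$-types
and the unit type $1$, with element $*$, have judgmental $\eta$-rules. We write
$=$ for identity types and $\equiv$ for judgmental equality. Two textbook
equivalences are used. The first is the distributivity of $\Pi$ over
$\Sigma$~\cite[Theorem~2.15.7]{hott}. The second is, for a small type~$Y$,
\begin{equation}
  \label{eq:slice}
  (Y\to\U)\;\simeq\;\sum_{A:\U}(A\to Y),
  \qquad
  B\mapsto\Bigl(\sum_{y:Y}B\,y,\ \fst\Bigr),
\end{equation}
whose inverse takes the fibers of a map~\cite[Theorem~4.8.3]{hott}.

\subsection{Groupoids and finite types}
A \emph{class} $\V$ is a subtype of $\U$. It is \emph{closed under sums} when
$\sum_{a:A}B\,a$ is in $\V$ whenever $A$ and all the $B\,a$ are. We need two
classes. The class $\G$ of small groupoids (1-types) is closed under sums,
dependent products and identity types~\cite[Section~7.1]{hott}. The class $\F$
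of \emph{finite types} consists of the $A$ satisfying
$\|\sum_{n:\N}(\Fin\,n\simeq A)\|$, where $\Fin\,n$ is the standard set with $n$
elements. Since cardinalities are unique, this is equivalent to the condition
$\sum_{n:\N}\|A\simeq\Fin\,n\|$ used in~\cite{fmls},
see~\cite[Section~16.3]{rijke}. To prove a proposition about a finite type, we
may assume that it is some $\Fin\,n$. In particular finite types are sets, so
that $\F$ is a groupoid.

\begin{lemma}
  \label{lem:fin}
  The class $\F$ is closed under sums.
\end{lemma}
\begin{proof}
  We may assume that the base is $\Fin\,n$, and argue by induction on~$n$. An
  empty sum is $\Fin\,0$. A sum over $\Fin(n+1)$ is the coproduct of a sum over
  $\Fin\,n$ and of one more finite type, and
  $\Fin\,p\sqcup\Fin\,q\simeq\Fin(p+q)$.
\end{proof}

\subsection{Families over a sum}
Given a class $\V$ and a possibly large type $X$, the type of
\emph{$\V$-families} over $X$ is
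\[
  \Fam_\V(X)\;:\equiv\;\sum_{A:\V}(A\to X).
\]
A map $g:X\to X'$ induces $g_*(A,f):\equiv(A,g\circ f)$, and $g_*$ is an
equivalence when $g$ is.

\begin{lemma}
  \label{lem:sum}
  Suppose that $\V$ is closed under sums, and contains a type $Y$ as well as its
  identity types. For all types $X_y$ indexed by $y:Y$, the following map is an
  equivalence:
  \[
    \summ:\prod_{y:Y}\Fam_\V(X_y)\to\Fam_\V\Bigl(\sum_{y:Y}X_y\Bigr),
    \qquad
    (B_y,f_y)_{y:Y}\mapsto
    \Bigl(\sum_{y:Y}B_y,\ (y,b)\mapsto(y,f_y\,b)\Bigr).
  \]
\end{lemma}
\begin{proof}
  Given $B:Y\to\U$, the type $\sum_yB_y$ is in $\V$ if and only if all the $B_y$
  are. Both directions follow from closure under sums, because
  $B_y\simeq\sum_{z:\sum B}(\fst\,z=y)$. Hence \eqref{eq:slice} restricts to an
  equivalence $(Y\to\V)\simeq\Fam_\V(Y)$. Using it between two applications of
  distributivity, we get
  \[
    \prod_{y:Y}\Fam_\V(X_y)
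    \;\simeq\sum_{B:Y\to\V}\ \prod_{z:\sum B}X_{\fst\,z}
    \;\simeq\sum_{(A,p):\Fam_\V(Y)}\ \prod_{a:A}X_{p\,a}
    \;\simeq\;\Fam_\V\Bigl(\sum_{y:Y}X_y\Bigr),
  \]
  and this composite is $\summ$.
\end{proof}

\noindent
We call $\Mon\,I:\equiv\Fam_\F(I)$ the type of \emph{monomials} over~$I$. Take
$\V:\equiv\F$ and $Y:\equiv\Fin\,2$, whose identity types are empty or
contractible. The lemma then says that disjoint union is an equivalence
\begin{equation}
  \label{eq:mon}
  \oplus:\Mon\,I\times\Mon\,J\xrightarrow{\ \simeq\ }\Mon(I\sqcup J),
  \qquad
  (E,s)\oplus(E',s'):\equiv(E\sqcup E',\,s\sqcup s').
\end{equation}
Take instead $\V:\equiv\G$, any small groupoid $Y$, and a constant $X$. It gives
an equivalence
\begin{equation}
  \label{eq:ops}
  \summ:(Y\to\Fam_\G(X))\xrightarrow{\ \simeq\ }\Fam_\G(Y\times X).
\end{equation}

\section{The bicategory of finitary polynomials}
\label{sec:bicat}
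From now on, $I$, $J$ and $K$ are small groupoids.

\subsection{Polynomials}
\begin{definition}
  The type of \emph{(finitary) polynomials} $P:I\pto K$ is
  \[
    \Poly(I,K)\;:\equiv\;K\to\Fam_\G(\Mon\,I).
  \]
\end{definition}

\noindent
A polynomial thus has, for every $k:K$, a groupoid $\Op_P(k)$ of
\emph{operations}. Every operation $c$ has a monomial $(\Ar\,c,s_c)$, made of a
finite type of \emph{parameters} and of their \emph{colors} $s_c:\Ar\,c\to I$.
The composite $P\cdot Q$ of $P:I\pto J$ and $Q:J\pto K$ plugs an operation of
$P$ into each parameter of an operation of~$Q$:
\begin{equation}
  \label{eq:comp}
  \Op_{P\cdot Q}(k):\equiv\sum_{c:\Op_Q(k)}\ \prod_{e:\Ar\,c}\Op_P(s_c\,e),
  \quad
  \Ar(c,a):\equiv\sum_{e:\Ar\,c}\Ar(a\,e),
  \quad
  s_{(c,a)}(e,e'):\equiv s_{a\,e}(e').
\end{equation}
It is finitary by Lemma~\ref{lem:fin}. A function $f:K\to I$ gives a polynomial
$\Delta_f:I\pto K$ which has, at each $k$, a single operation with a single
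parameter, of color $f\,k$. The identity polynomial is $\Delta_{\id}$.

An \emph{isomorphism} $\varphi:P\cong P'$ consists of equivalences
$\varphi:\Op_P(k)\to\Op_{P'}(k)$ and $\varphi^c:\Ar(\varphi\,c)\to\Ar\,c$,
together with paths $s_c(\varphi^c\,e)=s_{\varphi\,c}(e)$. By univalence and
function extensionality, the canonical map $(P=P')\to(P\cong P')$ is an
equivalence. For instance, erasing the unit types from \eqref{eq:comp} shows
that
\begin{equation}
  \label{eq:rename}
  P\cdot\Delta_g=P\circ g
  \qquad\text{and}\qquad
  \Delta_f\cdot Q=\text{$Q$ with every $s_c$ replaced by $f\circ s_c$}.
\end{equation}

\begin{remark}
  \label{rem:compare}
  In~\cite{fmls}, the parameters of $c$ are given by groupoids $\Pm(i,c)$ whose
  sum over $i:I$ is finite. Setting $\Ar\,c:\equiv\sum_i\Pm(i,c)$ and
  $s_c:\equiv\fst$ is an equivalence between the two definitions,
  by~\eqref{eq:slice} and because the fibers of a map of groupoids are
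  groupoids. Their composition becomes \eqref{eq:comp} by currying and
  reordering sums. Their identities and projections become $\Delta_{\id}$,
  $\Delta_{\inl}$ and $\Delta_{\inr}$ by contracting singletons, and their
  pairing is the one below. These are the only operations mentioned in
  Definition~\ref{def:closed}, so that closure means the same thing in both
  presentations.
\end{remark}

The hom types of a bicategory must be groupoids, whereas $\Poly(0,1)\simeq\G$ is
not one. The bicategory of~\cite{fmls} should therefore be understood with
truncated hom types, as pointed out in~\cite{hm}. We set
$\Hom(I,K):\equiv\|\Poly(I,K)\|_1$, with the induced composition and with paths
as 2-cells. We prove all universal properties for $\Poly$ itself. They pass to
$\Hom$ because truncation preserves equivalences and finite
products~\cite[Section~7.3]{hott}.

\subsection{Cartesian structure}
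The type $\Poly(I,0)$ is contractible, so that $0$ is terminal. Let
$\pi_1:\equiv\Delta_{\inl}$ and $\pi_2:\equiv\Delta_{\inr}$. By
\eqref{eq:rename}, the map $R\mapsto(R\cdot\pi_1,R\cdot\pi_2)$ sends a function
on $J\sqcup K$ to its two restrictions. It is therefore an equivalence
\[
  \Poly(I,J\sqcup K)\simeq\Poly(I,J)\times\Poly(I,K),
\]
whose inverse $\langle-,-\rangle$ is definition by cases. Thus $\sqcup$ is the
cartesian product. The product of $P:I\pto K$ with the identity of $J$ is
\[
  P\with J\;:\equiv\;\langle\pi_1\cdot P,\ \pi_2\rangle
  \;:\;I\sqcup J\pto K\sqcup J.
\]

\subsection{The laws of a bicategory}
\label{sec:laws}
For completeness, we check that we have a bicategory in the sense
of~\cite{fmls}. The computation in Section~\ref{sec:closed} does not use this.

\begin{proposition}
  Composition on $\Hom$ is associative and unital, by paths which satisfy the
  pentagon and triangle laws. Moreover, the canonical map from $I=J$ to the type
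  of morphisms in $\Hom(I,J)$ having a left and a right inverse is an
  equivalence.
\end{proposition}
\begin{proof}
  It suffices to establish the laws in $\Poly$, by induction on truncations, and
  we do so with isomorphisms in place of paths. By path induction, concatenation
  corresponds to composition of isomorphisms, and the action of $-\cdot-$ on
  $\varphi:P\cong P'$ and $\psi:Q\cong Q'$ is given on operations and on
  parameters by
  \[
    (c,a)\mapsto\bigl(\psi\,c,\ \lambda e.\,\varphi(a(\psi^c e))\bigr),
    \qquad
    (e,e')\mapsto\bigl(\psi^c e,\ \varphi^{a(\psi^c e)}e'\bigr),
  \]
  with transports along the color paths of~$\psi$. In all the isomorphisms
  below the color paths are $\refl$, so that these transports disappear. The
  associator and the unitors are
  \[
    \begin{array}{l@{\qquad}l@{\qquad}l}
      (P\cdot Q)\cdot R\cong P\cdot(Q\cdot R)
      &(r,\lambda e.(q_e,p_e))\mapsto((r,q),\lambda(e,e').\,p_e\,e')
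      &((e,e'),e'')\mapsto(e,(e',e''))\\
      \Delta_{\id}\cdot Q\cong Q&(q,\lambda e.*)\mapsto q&e\mapsto(e,*)\\
      P\cdot\Delta_{\id}\cong P&(*,a)\mapsto a(*)&e\mapsto(*,e).
    \end{array}
  \]
  Both sides of the pentagon send the operation
  $(t,\lambda e.(r_e,\lambda e'.(q_{ee'},p_{ee'})))$ to
  \[
    \bigl(((t,r),\lambda(e,e').\,q_{ee'}),\
    \lambda((e,e'),e'').\,p_{ee'}\,e''\bigr),
  \]
  and the parameter $(((e,e'),e''),e''')$ to $(e,(e',(e'',e''')))$. Both sides
  of the triangle send $(q,\lambda e.(*,a_e))$ to $(q,\lambda e.\,a_e(*))$, and
  $(e,e')$ to $(e,(*,e'))$. Since being an equivalence is a proposition, both
  laws hold.

  For the last claim, $\Delta$ identifies the groupoid $J\to I$ with the subtype
  of $\Poly(I,J)$, and hence of $\Hom(I,J)$, where all types of operations and
  of parameters are contractible. Suppose that $P\cdot Q$ and $Q\cdot P$ are
  merely equal to identities. Then $\Op_{P\cdot Q}(i)$ is contractible, so that
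  each $\Op_Q(i)$ has a point, and symmetrically so does each $\Op_P(j)$. The
  latter points make $\Op_Q(i)$ a retract of $\Op_{P\cdot Q}(i)$, so that it is
  contractible. They also extend each operation $c$ of $Q$ to some $(c,a)$, and
  the same argument applied to $\Ar(c,a)$ shows that $\Ar\,c$ is contractible.
  Hence $Q=\Delta_g$, and symmetrically $P=\Delta_f$. As
  $\Delta_f\cdot\Delta_g=\Delta_{f\circ g}$, the invertible morphisms are
  exactly the $\Delta_f$ with $f$ an equivalence. Having a left and a right
  inverse is a proposition, since composing with such a morphism is an
  equivalence. The type of these morphisms is thus $J\simeq I$, and we conclude
  by univalence.
\end{proof}

\section{A small type of finite types}
\label{sec:B}
The type $\Mon\,J$ is large because $\F$ is, so it cannot serve as an object. We
use the small replacement for $\F$ introduced in~\cite{fmls}.

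\begin{definition}
  The small higher inductive type $\B$ is the groupoid generated by points
  $\obj\,n$ for $n:\N$ and by paths $\pth\,\alpha:\obj\,m=\obj\,n$ for
  $\alpha:\Fin\,m\simeq\Fin\,n$, subject to $\pth\,\id=\refl$ and
  $\pth(\beta\circ\alpha)=\pth\,\alpha\centerdot\pth\,\beta$, where $\centerdot$
  is concatenation.
\end{definition}

\noindent
By its induction principle, a section of a family of sets over $\B$ is given by
values at the $\obj\,n$ which are compatible with transport along the
$\pth\,\alpha$. For a family of propositions, the values suffice. Since $\F$ is
a groupoid, recursion and univalence give a map $\El:\B\to\F$ such that
$\El(\obj\,n)\equiv\Fin\,n$ and transport along $\pth\,\alpha$ is~$\alpha$.

\begin{proposition}
  \label{prop:B}
  The map $\El:\B\to\F$ is an equivalence.
\end{proposition}
\begin{proof}
  We show that the fiber over a finite type is contractible. This is a
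  proposition, so we may assume that the type is $\Fin\,n$. By univalence the
  fiber is then $\sum_{b:\B}C(b)$, where $C(b)$ is the set
  $\Fin\,n\simeq\El\,b$. Transport in $C$ along $\pth\,\beta$ is
  $\alpha\mapsto\beta\circ\alpha$.

  Define $d_b:C(b)\to(\obj\,n=b)$ by induction on $b$, with
  $d_{\obj\,m}:\equiv\pth$. These function types are sets, and compatibility
  with transport along $\pth\,\beta$ amounts to
  $\pth\,\alpha\centerdot\pth\,\beta=\pth(\beta\circ\alpha)$ for all
  $\alpha$~\cite[Lemma~2.9.6]{hott}, which holds in~$\B$. Let
  $t_b:(\obj\,n=b)\to C(b)$ transport $\id$ along a path. The claim that
  $t_b(d_b\,\alpha)=\alpha$ for all $\alpha$ is a proposition, and at $\obj\,m$
  it reads $\alpha\circ\id=\alpha$. Hence $\sum_bC(b)$ is a retract of the
  contractible type $\sum_b(\obj\,n=b)$, and is contractible.
\end{proof}

\section{A cartesian closed bicategory}
\label{sec:closed}
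\subsection{Evaluation}
We use the standard definition of exponentials in a
bicategory~\cite[Definition~VIII.1]{fs}. An equivalence of hom types is the same
as an adjoint equivalence of their groupoids of paths, so that it reads as
follows.

\begin{definition}
  \label{def:closed}
  An object $H$ with a morphism $\ev:H\sqcup J\pto K$ is an \emph{internal hom}
  from $J$ to $K$ when, for every $I$, the map $P\mapsto(P\with J)\cdot\ev$ is
  an equivalence $\Hom(I,H)\to\Hom(I\sqcup J,K)$. The bicategory is
  \emph{closed} when all internal homs exist.
\end{definition}

\noindent
This says that $\ev$ is a biuniversal arrow. As in any bicategory, such arrows
determine a right biadjoint to $-\sqcup J$, and the above equivalences are
pseudonatural in $I$ and~$K$~\cite[Chapter~9]{tfiore}.

The \emph{exponential} of $J$ is the small groupoid
\[
  \Exp\,J\;:\equiv\;\sum_{b:\B}(\El\,b\to J).
\]
An element $m\equiv(b,u)$ has an underlying monomial
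$\widehat m:\equiv(\El\,b,u)$. By Proposition~\ref{prop:B}, the map
$m\mapsto\widehat m$ is an equivalence $\Exp\,J\to\Mon\,J$. The \emph{evaluation}
polynomial
\[
  \ev:(\Exp\,J\times K)\sqcup J\pto K
\]
has $\Op_{\ev}(k):\equiv\Exp\,J$, and the monomial of the operation $m$ at $k$
is $(1,\lambda{*}.(m,k))\oplus\widehat m$. In other words, $m$ has one
distinguished parameter, of color $\inl(m,k)$, in addition to the parameters
of~$\widehat m$. This is the formula $\ev(f,y)_k=\sum_mf_{m,k}\,y^m$ for the
value at $y$ of a power series with coefficients~$f$.

\subsection{The closure}
\begin{theorem}
  \label{thm:main}
  For all small groupoids $I$, $J$ and $K$, the map
  \[
    \Poly(I,\Exp\,J\times K)\to\Poly(I\sqcup J,K),
    \qquad
    P\mapsto(P\with J)\cdot\ev
  \]
  is an equivalence. Hence the cartesian bicategory of finitary polynomials in
  groupoids is closed, and the internal hom from $J$ to $K$ is $\Exp\,J\times K$.
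\end{theorem}
\begin{proof}
  We compute the composite at $k:K$ using \eqref{eq:comp} and \eqref{eq:rename}.
  An operation consists of some $m\equiv(b,u):\Exp\,J$, together with an
  operation of $P\with J$ for each parameter of~$m$. For the distinguished
  parameter this is an operation $c:\Op_P(m,k)$, which contributes the
  parameters $\Ar\,c$ with colors $\inl\circ s_c$. For a parameter $e:\El\,b$ it
  is the unique operation of $\pi_2$ at $u\,e$, which contributes one parameter
  of color $\inr(u\,e)$. Therefore
  \begin{equation}
    \label{eq:uncurry}
    \bigl((P\with J)\cdot\ev\bigr)(k)
    \;=\;
    \Bigl(\sum_{m:\Exp\,J}\Op_P(m,k),\ \
    (m,c)\mapsto(\Ar\,c,s_c)\oplus\widehat m\Bigr).
  \end{equation}
  Define $\theta:\Exp\,J\times\Mon\,I\to\Mon(I\sqcup J)$ by
  $\theta(m,\mu):\equiv\mu\oplus\widehat m$. It is an equivalence by
  Proposition~\ref{prop:B} and~\eqref{eq:mon}. The right side of
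  \eqref{eq:uncurry} is the image of $P(-,k)$ under
  \[
    \bigl(\Exp\,J\to\Fam_\G(\Mon\,I)\bigr)
    \xrightarrow{\ \summ\ }
    \Fam_\G(\Exp\,J\times\Mon\,I)
    \xrightarrow{\ \theta_*\ }
    \Fam_\G(\Mon(I\sqcup J)).
  \]
  The first map is an equivalence by \eqref{eq:ops}, and the second because
  $\theta$ is. The map of the statement is thus the equivalence
  $P\mapsto\lambda k.\lambda m.\,P(m,k)$ followed by postcomposition with an
  equivalence. This proves the first claim, and the second follows by
  truncation.
\end{proof}

\begin{remark}
  Through Remark~\ref{rem:compare}, formula \eqref{eq:uncurry} is the uncurrying
  map of~\cite{fmls}. The theorem therefore shows that this very map is
  invertible and natural.
\end{remark}

\section{Future work}
As in~\cite{fmls}, all our 2-cells are invertible. The map $\summ$ also acts on
maps of families, which suggests that the same proof extends to arbitrary
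cartesian morphisms of polynomials. This would require checking that
\eqref{eq:uncurry} is compatible with whiskering, which we have not done. It
would also be worthwhile to formalize the argument, which should complete the
development of~\cite{fmls} with the naturality of currying.

\begin{thebibliography}{99}
\bibitem{clw}
  A.~Carboni, S.~Lack and R.~F.~C. Walters.
  Introduction to extensive and distributive categories.
  \emph{J. Pure Appl. Algebra} 84:145--158, 1993.
\bibitem{fmls}
  E.~Finster, S.~Mimram, M.~Lucas and T.~Seiller.
  A cartesian bicategory of polynomial functors in homotopy type theory.
  \emph{MFPS 2021}, EPTCS 351. arXiv:2112.14050.
\bibitem{fghw}
  M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel.
  The cartesian closed bicategory of generalised species of structures.
  \emph{J. London Math. Soc.} 77:203--220, 2008.
\bibitem{fs}
  M.~Fiore and P.~Saville.
  A type theory for cartesian closed bicategories.
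  \emph{LICS 2019}. arXiv:1904.06538.
\bibitem{tfiore}
  T.~M. Fiore.
  Pseudo limits, biadjoints, and pseudo algebras: categorical foundations of
  conformal field theory.
  \emph{Mem. Amer. Math. Soc.} 182(860), 2006.
\bibitem{gk}
  N.~Gambino and J.~Kock.
  Polynomial functors and polynomial monads.
  \emph{Math. Proc. Cambridge Philos. Soc.} 154:153--192, 2013.
\bibitem{girard}
  J.-Y. Girard.
  Normal functors, power series and $\lambda$-calculus.
  \emph{Ann. Pure Appl. Logic} 37:129--177, 1988.
\bibitem{hh}
  P.~Hancock and P.~Hyvernat.
  Programming interfaces and basic topology.
  \emph{Ann. Pure Appl. Logic} 137:189--239, 2006.
\bibitem{hm}
  E.~Harington and S.~Mimram.
  Polynomials in homotopy type theory as a Kleisli category.
  \emph{MFPS 2024}, ENTICS 4. arXiv:2411.09950.
\bibitem{hm2}
  E.~Harington and S.~Mimram.
  $\infty$-categorical models of linear logic.
  \emph{FSCD 2025}, LIPIcs 337, article 23.
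\bibitem{kock}
  J.~Kock.
  Data types with symmetries and polynomial functors over groupoids.
  \emph{MFPS 2012}, ENTCS 286:351--365.
\bibitem{lf}
  D.~R. Licata and E.~Finster.
  Eilenberg-MacLane spaces in homotopy type theory.
  \emph{CSL-LICS 2014}.
\bibitem{mellies}
  P.-A. Melli\`es.
  Template games and differential linear logic.
  \emph{LICS 2019}.
\bibitem{mov}
  P.-A. Melli\`es, F.~Olimpieri and L.~Vaux Auclair.
  An explicit shuffle construction of the homotopy span model of differential
  linear logic.
  \emph{MFPS 2026}, ENTICS 6. arXiv:2610.10789.
\bibitem{rijke}
  E.~Rijke.
  \emph{Introduction to Homotopy Type Theory}.
  arXiv:2212.11082, 2022.
\bibitem{hott}
  The Univalent Foundations Program.
  \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
  Institute for Advanced Study, 2013.
\end{thebibliography}
\end{document}
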